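\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lma}[thrm]{Lemma}
\newtheorem{propn}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}

\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\gl}{\operatorname{GL}_2^+(\mathbb{Q})}
\newcommand{\glr}{\operatorname{GL}_2^+(\mathbb{R})}
\newcommand{\slz}{\operatorname{SL}_2(\mathbb{Z})}
\newcommand{\uh}{\mathcal{H}}
\newcommand{\suq}{\subseteq}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}

\title{A Short Proof of a Modular Andr\'e-Oort Statement with Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
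Spence proved Pila's ``Modular Andr\'e-Oort with Derivatives'' conjecture for $j'$-generic special points. We give a short proof of his theorem in full generality. The idea is to apply Galois conjugation to the whole Taylor series of $j$ at a quadratic point. The conjugates are Taylor series of functions $j\circ g$, with $g$ a rational matrix, and these depend holomorphically on $g$. As a result, almost holomorphic modular functions and their Ax-Lindemann theory are no longer needed.
\end{abstract}

\section{Introduction}
Let $j:\uh\to\C$ be the modular function. By Pila's modular Andr\'e-Oort theorem \cite{Pila2011}, the quadratic points $\tau\in\uh^n$ at which $j(\tau_1),\dots,j(\tau_n)$ satisfy a given nontrivial polynomial equation lie, up to the action of $\slz^n$, on finitely many proper subvarieties of the following kind.

\begin{defn}
An \emph{$\uh$-special} subvariety of $\uh^n$ is a nonempty set cut out by equations $z_i=q$, with $q$ quadratic, and $z_k=hz_i$, with $h\in\gl$. A collection of these is \emph{$\slz$-finite} if its members lie in finitely many $\slz^n$-orbits.
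\end{defn}

The $\uh$-special points are thus the \emph{quadratic points}, those whose coordinates are all quadratic. In unpublished notes, Pila conjectured an analogue of his theorem for
\[J=(j,j',j''):\uh\to\C^3;\]
see \cite[Conjecture 1.7]{Spence2017}. This paper concerns the case of that conjecture proved by Spence. Throughout, functions and matrices act on tuples coordinatewise, and varieties may be reducible.

\subsection{Properties of $J$}
Let $\F$ be the standard closed fundamental domain for $\slz$, and let $\M_N$ be the set of primitive integer matrices of determinant $N\geq1$. We use the following classical facts; see \cite{Cox}.

The modular polynomial $\Phi_N\in\mathbb{Z}[X,Y]$ satisfies
\begin{equation}\label{eqn:Phi}
\Phi_N(X,j(z))=\prod_{M\in\slz\backslash\M_N}\bigl(X-j(Mz)\bigr).
\end{equation}
If $\tau\in\uh$ is quadratic of discriminant $D$, then $j(\tau)$ is algebraic, and its conjugates are the values of $j$ at the points of discriminant $D$. Siegel's class number bound \cite{Siegel} gives
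\begin{equation}\label{eqn:Siegel}
[\Q(j(\tau)):\Q]\gg|D|^{1/4}.
\end{equation}

The derivative $j'$ vanishes exactly where $j\in\{0,1728\}$. For every complex M\"obius transformation $g$, the function $y=j\circ g$ satisfies, where defined, the Schwarzian equation
\begin{equation}\label{eqn:ODE}
y'''=\frac{3(y'')^2}{2y'}-\frac{y^2-1968y+2654208}{2y^2(y-1728)^2}\,(y')^3;
\end{equation}
see \cite[Section 2]{FS}. A formal power series solution whose initial values satisfy $y\ne0,1728$ and $y'\neq0$ is determined recursively by its first three coefficients.

For $g\in\glr$, put $J_g=\bigl(j\circ g,(j\circ g)',(j\circ g)''\bigr)$. By the chain rule,
\begin{equation}\label{eqn:chain}
J_g(\tau)=\bigl(j(z),\ uj'(z),\ u^2j''(z)+vj'(z)\bigr),\qquad z=g\tau,\quad u=g'(\tau)\neq0,\quad v=g''(\tau).
\end{equation}

``Definable'' will mean definable in the o-minimal structure $\mathbb{R}_{\mathrm{an,exp}}$. The $q$-expansion of $j$ shows that $J|_\F$ is definable. Every definable set is a finite union of connected real analytic submanifolds \cite{DM}.

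\subsection{Special points for $J$}
\begin{defn}
A quadratic point $\tau\in\uh^n$ is \emph{$j'$-generic} if, on choosing one coordinate of $\tau$ from each $\gl$-orbit that occurs, the values of $j'$ at the chosen coordinates are algebraically independent over $\Qb$.
\end{defn}

Our aim is to prove the following, which is \cite[Theorem 1.9]{Spence2017}.

\begin{thrm}[Spence]\label{thrm:main}
For every proper subvariety $V\subset\C^{3n}$ defined over $\Qb$, the $j'$-generic quadratic points of $J^{-1}(V)$ are covered by an $\slz$-finite collection of proper $\uh$-special subvarieties of $\uh^n$.
\end{thrm}

The only earlier proof we know is Spence's. (Aslanyan \cite{Aslanyan} proves a functional analogue, which does not treat special points.) Spence describes the conjugates of $J(\tau)$ by means of an almost holomorphic modular function $\chi^*$. He then needs the nonholomorphic Ax-Lindemann theory of \cite{Spence2016}, a notion of ``adjacency'' to $V$, and a new Ax-Lindemann theorem for adjacency. This last theorem is the main work of his proof.

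We use none of these, nor any other result of \cite{Spence2016,Spence2017}. We show instead that $J(\tau)$ has many conjugates of the form $J_g(\tau)$ with $g\in\gl^n$. By (\ref{eqn:chain}), $J_g(\tau)$ differs from $J(g\tau)$ by an invertible linear map that is rational in $g$, so Pila's functional transcendence theorem for $J$ \cite{Pila2013} applies as it stands. That theorem, the Pila-Wilkie theorem and Siegel's bound are our three deep inputs, and all three also underlie Spence's proof.

The overall strategy is that of Pila and Zannier \cite{PZ}, as used in \cite{Pila2011}. From \cite{Spence2017} we take the ideas of using genericity to vary the values of $j'$ freely, and of counting matrices in a family that has $\tau$ among its parameters. Other debts are noted where they arise.

Section 2 contains the functional part of the argument, and Section 3 the Galois action and the counting. Section 4 finishes the proof, and Section 5 records its uniformity.

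\section{Ax-Lindemann}
\subsection{Technicalities}
Let $\Sigma_C\suq\uh^n$ be the union of the hypersurfaces $z_k=hz_i$ with $i<k$, $h\in\M_N$ and $N\leq C$. Put $\Sigma=\bigcup_C\Sigma_C$. By (\ref{eqn:Phi}),
\begin{equation}\label{eqn:Sigma}
z\in\Sigma_C\iff\Phi_N(j(z_k),j(z_i))=0\text{ for some }i<k\text{ and }N\leq C.
\end{equation}
Our first lemma is a variant of the familiar principle that a countable definable set is finite.

\begin{lma}\label{lma:finite}
Every definable subset of $\Sigma$ lies in some $\Sigma_C$.
\end{lma}
\begin{proof}
It is enough to treat a connected real analytic submanifold $Y\suq\Sigma$. By Baire's theorem, one of the countably many hypersurfaces making up $\Sigma$ contains a nonempty open subset of $Y$. By analytic continuation it contains $Y$.
\end{proof}

Write points of $\C^{3n}$ as $x=(x_1,\dots,x_n)$ with $x_i\in\C^3$, and let $\pi_i$ be the projection that omits $x_i$. For a proper subvariety $V\subset\C^{3n}$, put
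\[V_i=\{y\in\C^{3(n-1)}:\pi_i^{-1}(y)\suq V\},\qquad V^\circ=V\setminus\bigcup_{i=1}^n\pi_i^{-1}(V_i).\]
If we regard the equations of $V$ as polynomials in $x_i$, their coefficients cut out $V_i$. So $V_i$ is a proper subvariety, defined over any field of definition of $V$. We shall treat the $V_i$ by induction, and work on $V^\circ$ until then.

\subsection{Ax-Lindemann for Blocks}
Let $\K$ be the field of meromorphic germs at $s=0$ that are algebraic over $\C(s)$. We quote \cite[Theorem 1.1]{Pila2013} in the case of function fields of curves. A different proof is given in \cite{CFN}.

\begin{thrm}[Pila]\label{thrm:AL}
Let $z_1,\dots,z_m\in\K$ be nonconstant, with $z_i(0)\in\uh$. Suppose there is no identity $z_k=hz_i$ with $i\neq k$ and $h\in\gl$. Then the $3m$ germs $j(z_i),j'(z_i),j''(z_i)$ are algebraically independent over $\K$.
\end{thrm}

By a \emph{block} we mean a connected, relatively open subset of a real semialgebraic set.

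\begin{propn}\label{propn:blocks}
Let $\tau\in\uh^n$, and let $B\suq\glr^n$ be a block such that $J_g(\tau)\in V^\circ$ for all $g\in B$. If the set $B\tau$ has more than one point, then $B\tau\suq\Sigma$.
\end{propn}
\begin{proof}
Suppose that $w\in B\tau\setminus\Sigma$. The set $\{g\in B:g\tau=w\}$ is a nonempty proper closed subset of the connected set $B$, so it contains a limit point $g_0$ of its complement in $B$. Near $g_0$, this complement is semialgebraic. The Nash curve selection lemma \cite[Proposition 8.1.13]{BCR} gives an analytic semialgebraic path $g(s)$, $-1<s<1$, with $g(0)=g_0$, such that $g(s)\in B$ and $g(s)\tau\neq w$ for $s>0$.

The entries of $g(s)$ lie in $\K$. Hence so do the quantities $z_i,u_i,v_i$ that (\ref{eqn:chain}) attaches to $g_i(s)$ and $\tau_i$. These germs are holomorphic at $0$, as are the germs $x_i(s)=J_{g_i(s)}(\tau_i)$.

Let $I$ be the set of $i$ for which $z_i$ is nonconstant. It is nonempty by the choice of path. Since $z(0)=w\notin\Sigma$, Theorem \ref{thrm:AL} applies to the $z_i$ with $i\in I$. By (\ref{eqn:chain}), the $3|I|$ coordinates of the $x_i$ with $i\in I$ are therefore algebraically independent over $\K$, while $x_i\in\K^3$ for $i\notin I$.

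Let $P$ be any polynomial vanishing on $V$. Then $P(x(s))=0$ for small $s>0$, and hence as a germ. So substituting only the $x_i$ with $i\notin I$ into $P$ already gives the zero polynomial in the remaining variables. Setting $s=0$, we find that $V$ contains every point that agrees with $x(0)$ at the indices outside $I$. This contradicts $x(0)\in V^\circ$.
\end{proof}

\section{Point-Counting}
By the \emph{base point} of an imaginary quadratic field of discriminant $d$ we mean $\theta=\sqrt d\in\uh$. This point has discriminant $4d$. It lies in $\F$ and has $\Imm\theta>1$, so $j(\theta)\neq0,1728$ and $j'(\theta)\neq0$.

\begin{lma}\label{lma:base}
Let $z\in\uh$ be quadratic of discriminant $D$, and let $\theta$ be the base point of $\Q(z)$. Then $z=M\theta$ for some $M\in\M_N$ with $N\leq|D|$. Moreover $j'(z)\in\Qb\cdot j'(\theta)$.
\end{lma}
\begin{proof}
For the first claim we may assume $z\in\F$. Write $z=(f\theta-b)/2a$ with integers $a,f>0$ and $b$, where $D=f^2d$. Since $|d|\geq3$ and $\Imm z\geq\sqrt3/2$, both $f$ and $a$ are at most $\sqrt{|D|/3}$. Take $M$ to be $\left(\begin{smallmatrix}f&-b\\0&2a\end{smallmatrix}\right)$ divided by the greatest common divisor of its entries.

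For the second claim, expand $\Phi_N$ about the algebraic point $(j(z),j(\theta))$, and let $Q\in\Qb[X,Y]$ be its lowest nonzero homogeneous part. In the identity $\Phi_N(j\circ M,j)=0$, the terms of order $\deg Q$ at $\theta$ give
\[Q\bigl(M'(\theta)j'(z),\,j'(\theta)\bigr)=0.\]
The derivative $M'(\theta)$ is a nonzero algebraic number, so $j'(z)/j'(\theta)$ is algebraic.
\end{proof}

For a quadratic point $\tau\in\uh^n$, let $\theta_i$ be the base point of $\Q(\tau_i)$. By the lemma, the $\gl$-orbits of the $\tau_i$ correspond to the distinct $\theta_i$, and every $j'$-generic point satisfies:
\begin{equation}\tag{$*$}
\text{the numbers }j'(\theta),\ \theta\in\{\theta_1,\dots,\theta_n\},\text{ are algebraically independent over }\Qb.
\end{equation}
Here each base point is listed once. We shall use only this condition, which is clearly preserved when coordinates are omitted.

The next lemma is the heart of the proof. It is a form of the known Galois equivariance of nonholomorphic derivatives at quadratic points; compare \cite{Shimura}, the appendix of \cite{Masser}, and \cite[Proposition 5.2]{Spence2016}. We derive it directly from (\ref{eqn:Phi}) and (\ref{eqn:ODE}). Functions are identified with their Taylor series at $\theta$, and $f^\sigma$ is the formal series obtained by applying $\sigma$ to the coefficients of $f$.

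\begin{lma}\label{lma:Taylor}
Let $\sigma$ be an automorphism of $\C$ fixing a base point $\theta$, and suppose that $E\in\gl$ satisfies
\[\sigma(j(\theta))=(j\circ E)(\theta),\qquad\sigma(j'(\theta))=(j\circ E)'(\theta).\]
Then $j^\sigma=j\circ E$. Further, for each $M\in\M_N$ there is $\widetilde M\in\M_N$ with $(j\circ M)^\sigma=j\circ\widetilde ME$.
\end{lma}
\begin{proof}
We have $j(E\theta)\neq0,1728$, so $j'(E\theta)\neq0$. Take a complex M\"obius transformation $g$ with the same value and first derivative as $E$ at $\theta$. Its second derivative there can be chosen freely, and we choose it so that $(j\circ g)''(\theta)=\sigma(j''(\theta))$. Since (\ref{eqn:ODE}) has rational coefficients, $j^\sigma$ is a solution of it. Its first three coefficients are those of $j\circ g$, so $j^\sigma=j\circ g$.

To identify $g$, consider the involution $R(z)=d/z$, where $d=\theta^2$. It is given by a matrix in $\M_{|d|}$, its fixed points are $\pm\theta$, and its Taylor coefficients at $\theta$ are fixed by $\sigma$. Applying $\sigma$ to $\Phi_{|d|}(j\circ R,j)=0$ gives
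\[\Phi_{|d|}(j\circ gR,\ j\circ g)=0.\]
By (\ref{eqn:Phi}), each $z$ near $\theta$ satisfies $gRz=hgz$ for some $h$ in the countable set $\M_{|d|}$. Some $h$ serves for infinitely many $z$, and then $gRg^{-1}=h$ as M\"obius transformations. Since $h$ is real and fixes $g\theta\in\uh$, its other fixed point is
\[g(-\theta)=\overline{g\theta}=\overline{E\theta}=E(-\theta).\]
Thus $E^{-1}g$ fixes $\pm\theta$ and has derivative $1$ at $\theta$, so it is the identity.

Finally, applying $\sigma$ to $\Phi_N(j\circ M,j)=0$ shows that $(j\circ M)^\sigma$ is a root of $\Phi_N(X,j\circ E)$. Formal power series form an integral domain, so by (\ref{eqn:Phi}) this root is one of the $j\circ\widetilde ME$.
\end{proof}

Write $\Delta=\Delta(\tau)$ for the largest absolute value of the discriminants of $\tau_1,\dots,\tau_n$.

\begin{propn}\label{propn:Galois}
Let $\tau\in\uh^n$ be a quadratic point satisfying $(*)$. There is $M\in\gl^n$ such that every automorphism of $\Qb$ fixing $\tau$ extends to an automorphism $\sigma$ of $\C$ with
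\[\sigma(J(\tau))=J_{AM^{-1}}(\tau),\qquad AM^{-1}\tau\in\F^n,\]
for some $A\in\gl^n$ whose entries are integers of absolute value at most $3\Delta^2$.
\end{propn}
\begin{proof}
By Lemma \ref{lma:base}, write $\tau_i=M_i\theta_i$ with $M_i$ primitive and $\det M_i\leq\Delta$. Let $\sigma$ be an automorphism of $\Qb$ fixing $\tau$, and hence each $\theta\in\{\theta_1,\dots,\theta_n\}$.

Conjugation preserves discriminants, so the same lemma gives $\sigma(j(\theta))=j(E_\theta\theta)$ for an integer matrix $E_\theta$ with $0<\det E_\theta\leq4\Delta$. It also shows that $(j\circ E_\theta)'(\theta)$ is an algebraic multiple of $j'(\theta)$. This multiple is nonzero, as $j(E_\theta\theta)\neq0,1728$. By $(*)$, the assignments
\[j'(\theta)\longmapsto(j\circ E_\theta)'(\theta)\]
extend $\sigma$ to an automorphism of $\Qb(j'(\theta_1),\dots,j'(\theta_n))$. Extend it further to an automorphism of $\C$.

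Lemma \ref{lma:Taylor} now gives $(j\circ M_i)^\sigma=j\circ A_i$ at $\theta_i$, where $A_i=\widetilde M_iE_{\theta_i}$ is an integer matrix with $0<\det A_i\leq4\Delta^2$. Multiplying $A_i$ on the left by an element of $\slz$, we arrange that $z_i=A_i\theta_i=A_iM_i^{-1}\tau_i$ lies in $\F$. The Taylor coefficients of $M_i^{-1}$ at $\tau_i$ lie in $\Q(\tau_i)$, so are fixed by $\sigma$. Composing with $M_i^{-1}$, we see that $\sigma$ carries the Taylor series of $j$ at $\tau_i$ to that of $j\circ A_iM_i^{-1}$. In particular $\sigma(J(\tau))=J_{AM^{-1}}(\tau)$.

It remains to bound $A_i=\left(\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\right)$. The point $z_i\in\F$ has the same discriminant as $\tau_i$, so $|z_i|\leq\Delta^{1/2}$. Also $\Imm z_i\geq\sqrt3/2$ and $\Imm\theta_i\leq\Delta^{1/2}$. Hence
\[|c\theta_i+e|^2=\det A_i\cdot\frac{\Imm\theta_i}{\Imm z_i}\leq9\Delta^3,\qquad|a\theta_i+b|=|z_i|\,|c\theta_i+e|\leq3\Delta^2.\]
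As $\theta_i$ is purely imaginary with $|\theta_i|>1$, this bounds all four entries.
\end{proof}

We use the Pila-Wilkie theorem \cite{PW} in its form for blocks, \cite[Theorem 3.6]{Pila2011}; see also \cite{BD}. We state it only for integer points, and merge the finitely many families of blocks that it provides into one.

\begin{thrm}[Pila-Wilkie, Pila]\label{thrm:PW}
Let $(Z_p)$ be a definable family of subsets of $\mathbb{R}^m$, and let $\varepsilon>0$. There are a constant $c$ and a definable family of blocks $B_{p,q}\suq Z_p$ such that, for all $p$ and all $T\geq1$, the set $Z_p\cap\mathbb{Z}^m\cap[-T,T]^m$ is covered by at most $cT^\varepsilon$ of the $B_{p,q}$.
\end{thrm}

A path of matrices $g$ may leave $g\tau$ fixed, so it would not be enough to find an algebraic arc of matrices. As in \cite{HP}, we look for a block with nonconstant image.

\begin{thrm}\label{thrm:count}
Let $V\subset\C^{3n}$ be a proper subvariety defined over a number field $K$. There is a constant $C$ such that every quadratic point $\tau\in J^{-1}(V^\circ)$ satisfying $(*)$ has $\tau\in\Sigma_C$ or $\Delta(\tau)\leq C$.
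\end{thrm}
\begin{proof}
For arbitrary $p=(\tau,M)\in\uh^n\times\glr^n$, put
\[Z_p=\bigl\{A\in\glr^n:\ AM^{-1}\tau\in\F^n,\ J_{AM^{-1}}(\tau)\in V^\circ\bigr\}.\]
By (\ref{eqn:chain}) this is a definable family. Apply Theorem \ref{thrm:PW} with $\varepsilon=1/10$. Let $Y$ be the union, over all $p$ and $q$, of those sets $B_{p,q}M^{-1}\tau$ that have more than one point. Then $Y$ is definable. Each $B_{p,q}M^{-1}$ is a block, so $Y\suq\Sigma$ by Proposition \ref{propn:blocks}. By Lemma \ref{lma:finite}, $Y\suq\Sigma_C$ for some $C$ depending only on $V$.

Now let $\tau$ be as in the statement, and suppose $\tau\notin\Sigma_C$. Take $M$ from Proposition \ref{propn:Galois} and put $p=(\tau,M)$. For each automorphism of $\Qb$ over $L=K(\tau_1,\dots,\tau_n)$, that proposition gives an extension $\sigma$ and an integer point $A$ of size at most $3\Delta^2$. Since $\sigma$ preserves $V^\circ$, we have $A\in Z_p$.

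We count the resulting points $z=AM^{-1}\tau$, which satisfy $j(z)=\sigma(j(\tau))$. Since $[L:\Q]\leq2^n[K:\Q]$, there are $\gg\Delta^{1/4}$ of them by (\ref{eqn:Siegel}). On the other hand, by (\ref{eqn:Sigma}) none of them lies in $\Sigma_C$, and so none lies in $Y$. Each block $B_{p,q}$ therefore accounts for at most one of them. Hence
\[\Delta^{1/4}\ll c\,(3\Delta^2)^{1/10},\]
with constants independent of $\tau$. This bounds $\Delta$, and we enlarge $C$ accordingly.
\end{proof}

\section{Bringing the Proof Together}
\begin{proof}[Proof of Theorem \ref{thrm:main}]
We prove the following by induction on $n$: there is a constant $C$ such that every quadratic $\tau\in J^{-1}(V)$ satisfying $(*)$ either lies in $\Sigma_C$ or has a coordinate whose discriminant has absolute value at most $C$.

For $n=0$, the proper subvariety $V$ is empty. Let $n\geq1$. If $J(\tau)\in V^\circ$, apply Theorem \ref{thrm:count}. Otherwise, for some $i$, omitting $\tau_i$ leaves a point of $J^{-1}(V_i)$ that satisfies $(*)$, and we apply the inductive hypothesis to $V_i$. The largest of these $n+1$ constants serves for $V$.

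Every $j'$-generic quadratic point of $J^{-1}(V)$ therefore lies on one of the hypersurfaces
\[z_i=q\quad(q\text{ quadratic},\ |\operatorname{disc}q|\leq C),\qquad\qquad z_k=hz_i\quad(i<k,\ h\in\M_N,\ N\leq C).\]
These are proper $\uh$-special subvarieties. They form an $\slz$-finite collection, since there are finitely many $\slz$-orbits of points of each discriminant and each $\slz\backslash\M_N$ is finite.
\end{proof}

\section{Uniformity}
The same proof gives the uniform statement \cite[Theorem 4.1]{Spence2017}. Suppose that $V$ lies in the zero set of a nonzero polynomial $P$ of degree at most $m$, with coefficients in a number field of degree at most $r$. Then $C$ may be chosen to depend only on $n$, $m$ and $r$.

To see this, replace $V$ by the zero set of $P$, and include the coefficients of $P$ in the parameter $p$ in the proof of Theorem \ref{thrm:count}. The set $Y$ and the constant $c$ then depend only on $n$ and $m$, and the number field enters only through its degree. For the induction, each $V_i$ lies in the zero set of a nonzero coefficient of $P$ with respect to $x_i$, and this coefficient obeys the same bounds as $P$.

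\end{document}
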